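# Symmetric hyperbolic divergence cleaning for GRMHD on dynamical spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a formulation of ideal general relativistic magnetohydrodynamics (GRMHD) with divergence cleaning that is covariant, conservative and symmetric hyperbolic. It differs from the standard one by two algebraic terms in the energy-momentum tensor. The physical entropy then supplies a strictly convex extension for every magnetization, velocity and divergence error, and for sound speeds up to and including the speed of light. No other conservative system with the same cleaning equation has this property. The system couples to FO-CCZ4 without loss of hyperbolicity. For the subcell limiter of ADER-DG schemes we derive a one-step finite volume method that preserves admissibility and entropy inequalities on any time-dependent metric, with no discrete divergence constraint. On a prescribed smooth metric it converges to smooth solutions without any a priori bound on the numerical solution.

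## 1. Introduction

The observation of gravitational waves from a neutron star merger [1] made magnetized matter in strong gravity a subject of quantitative modelling. Such modelling requires the joint evolution of the Einstein equations and ideal GRMHD. On large machines the algorithms should be local, and they should not fail when a single cell reaches an extreme state.

Köppel [2] described the ExaHyPE code, which is designed for first order balance laws

$$\partial_tQ+\partial_iF^i(Q)+B^i(Q)\,\partial_iQ=S(Q). \tag{1}$$

It combines the first order CCZ4 system (FO-CCZ4) [3], GRMHD with hyperbolic divergence cleaning [4, 5, 6], and an ADER-DG scheme with an a posteriori subcell limiter [7]. The coupling of the two systems was only sketched there, and no guarantee was given for the limiter.

Hilditch and Schoepe [8] have since shown that GRMHD with covariant cleaning is strongly hyperbolic for sound speeds $c_s<1$, and only weakly hyperbolic at $c_s=1$ (see [9] for the characteristic decomposition). Nonlinear stability calls for a convex entropy. Wu and Shu [10] showed that the physical entropy does not symmetrize conservative relativistic MHD, and repaired this by a nonconservative term of Godunov–Powell type [11]. The same device underlies entropy-consistent Newtonian cleaning [12, 13] and recent provably positive schemes [14, 15]. Without it, the positivity results of Wu and Tang [16] need a discrete divergence-free condition.

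Our construction uses the main field of Ruggeri and Strumia [17] and a generating function, as in divergence-type theories [18]. The closest earlier system known to us is that of van Putten [19]. He treats the magnetic four-vector as unconstrained and obtains the cleaning equation used below. His stress tensor differs from ours, and his quadratic form is shown to be positive only on variations that respect the constraint. Pennisi [20] also proposed an extended covariant symmetric hyperbolic model. We have not been able to compare it with ours in detail, and we claim no priority for the idea of such an extension.

In this work we show that the standard cleaning equation is compatible with both conservation and a globally convex entropy, for exactly one energy-momentum tensor. Section 2 gives the PDE system, its structure and its coupling to gravity. Section 3 treats the subcell limiter, Section 4 proves convergence, and Section 5 summarizes. All results are analytical.

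Units are such that $c=G=1$, and the signature is $(-,+,+,+)$. Greek indices and the tetrad indices $I,J$ take the values $0,\dots,3$, while $i,j$ are spatial. A covector $k$ is called *causal* if $k_0\ge|\vec k|$ in an orthonormal frame, and *timelike* if the inequality is strict. We write $Y[k]=k_\mu Y^\mu$ and $\delta^0=(1,0,0,0)$.

## 2. The Einstein–Maxwell–Euler system

### 2.1 The GRMHD system

Let $\rho$ be the rest mass density, $s$ the specific entropy and $\sigma=\rho s$. The equation of state is a smooth energy density $e(\rho,\sigma)$ on $\{\rho>0,\ s>s_-\}$, where $s_-=-\infty$ is allowed. It defines the temperature $T=\partial_\sigma e$, chemical potential $\chi=\partial_\rho e$, pressure $p=\chi\rho+T\sigma-e$ and enthalpy $h=(e+p)/\rho$. We assume that $e$ has a positive definite Hessian and that

$$T>0,\qquad 0<p\le e,\qquad h\ge1,\qquad c_s^2=\frac{\partial\ln h}{\partial\ln\rho}\Big|_s\le1. \tag{2}$$

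The ideal gas with $1<\Gamma\le2$ is an example. Since $\partial e/\partial(\rho^2)|_s=h/2\rho$, the bound $c_s\le1$ says that **at fixed $s$, $e$ is a concave function of $\rho^2$**.

A *state* is a tuple $q=(\rho,s,u^\mu,b^\mu,\phi)$. Here $u$ is the four-velocity, $b$ is the comoving magnetic field with $u\cdot b=0$, and $\phi$ is the cleaning scalar. The dual Faraday tensor and the usual stress tensor are

$$M^{\mu\nu}=u^\mu b^\nu-b^\mu u^\nu,\qquad T_0^{\mu\nu}=(\rho h+b^2)u^\mu u^\nu+(p+\tfrac12b^2)g^{\mu\nu}-b^\mu b^\nu .$$

The evolution equations are

$$\nabla_\mu\mathbf F^\mu=0,\qquad \mathbf F^\mu=(\rho u^\mu,\ T^{\mu\nu},\ H^{\mu\nu}),\qquad H^{\mu\nu}=M^{\mu\nu}+\phi g^{\mu\nu}. \tag{3}$$

The standard system takes $T^{\mu\nu}=T_0^{\mu\nu}$. We take instead

$$\boxed{T^{\mu\nu}=T_0^{\mu\nu}-\phi M^{\mu\nu}-\tfrac12\phi^2g^{\mu\nu}.} \tag{4}$$

By the last equation in (3), the divergence of the new terms is $-M^{\mu\nu}\nabla_\mu\phi$. This cancels the force that divergence errors exert on the fluid.

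Table 1 lists the components in an orthonormal frame, with $u=W(1,v)$, $B^j=M^{0j}$ and

$$S_0=(\rho hW^2+B^2)v-(B\cdot v)B,\qquad E_0=\rho hW^2-p+\tfrac12B^2+\tfrac12|v\times B|^2 .$$

**Table 1.** GRMHD system components. Only the two "added" columns are new.

| Variable | Density | Added | Flux in direction $i$ | Added |
|---|---|---|---|---|
| $D$ | $\rho W$ | | $Dv^i$ | |
| $S^j$ | $S_0^j$ | $-\phi B^j$ | $T_0^{ij}$ | $-\phi(v^iB^j-B^iv^j)-\frac12\phi^2\delta^{ij}$ |
| $E$ | $E_0$ | $+\frac12\phi^2$ | $S_0^i$ | $+\phi B^i$ |
| $B^j$ | $B^j$ | | $v^iB^j-B^iv^j+\phi\delta^{ij}$ | |
| $\phi$ | $\phi$ | | $B^i$ | |

The conserved vector is $U=\mathbf F^0=(D;E,S;-\phi,B)$, and $\mathcal G=\{U(q)\}$ is the admissible set. Existing primitive recovery routines apply unchanged to $(D,\,S+\phi B,\,E-\tfrac12\phi^2,\,B)$.

### 2.2 Symmetric hyperbolicity

Define the entropy current $\eta^\mu=-\rho su^\mu$ and the main field

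$$\lambda=(a,\vartheta_\mu,\psi_\mu)=\frac1T\,(\chi,\ u_\mu,\ b_\mu+\phi u_\mu),$$

so that $\lambda\cdot\mathbf F^\mu=a\rho u^\mu+\vartheta_\nu T^{\mu\nu}+\psi_\nu H^{\mu\nu}$. The generating function is $X=X_f+X_m$, where

$$X_f^\mu=p\,\vartheta^\mu,\qquad X_m^\mu=\frac{\psi^2\vartheta^\mu-2(\vartheta\cdot\psi)\psi^\mu}{-2\vartheta^2}=\frac1T\Big[\tfrac12(b^2+\phi^2)u^\mu+\phi b^\mu\Big]. \tag{5}$$

For two states $\tilde q$ and $q$, the relative entropy current is

$$R^\mu(\tilde q,q)=X^\mu(\tilde q)-\tilde\lambda\cdot\mathbf F^\mu(q)+\eta^\mu(q). \tag{6}$$

The connection between causality and the sign of such currents is familiar from [18, 21].

**Theorem 1.**

1. The main field is a global coordinate on the states, and $\mathbf F^\mu=\partial X^\mu/\partial\lambda$, $\eta^\mu=\lambda\cdot\mathbf F^\mu-X^\mu$.
2. $R(\tilde q,q)[k]\ge0$ for every causal $k$. The inequality is strict if $k$ is timelike and $\tilde q\ne q$.
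3. With $\mathsf A^\mu=\partial^2X^\mu/\partial\lambda^2$, the matrix $\mathsf A[k]$ is positive definite for every state and every timelike $k$.

Hence (3)–(4) reads $\mathsf A^\mu\nabla_\mu\lambda=0$. It is symmetric hyperbolic for every spacelike slicing, no characteristic speed exceeds that of light, and smooth solutions satisfy $\nabla_\mu\eta^\mu=0$.

*Proof. Part 1.* Strict convexity of $e$ makes $(\rho,\sigma)\mapsto(\chi,T)$ a diffeomorphism onto its image, with $dp=\rho\,d\chi+\sigma\,dT$. The state is recovered from $\lambda$ through $T=(-\vartheta^2)^{-1/2}$ and $\phi=-T^2\vartheta\cdot\psi$.

Using $\partial T/\partial\vartheta_\nu=T^2u^\nu$ and $\partial_Tp|_a=\rho h/T$, we find

$$\frac{\partial X_f^\mu}{\partial a}=\rho u^\mu,\qquad \frac{\partial X_f^\mu}{\partial\vartheta_\nu}=\rho hu^\mu u^\nu+pg^{\mu\nu}.$$

With $c=b+\phi u$, differentiation of (5) gives

$$\frac{\partial X_m^\mu}{\partial\psi_\nu}=u^\mu c^\nu-c^\mu u^\nu+\phi g^{\mu\nu}=H^{\mu\nu},$$

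$$\begin{aligned}\frac{\partial X_m^\mu}{\partial\vartheta_\nu}&=\tfrac12c^2g^{\mu\nu}-c^\mu c^\nu+\big[(b^2+\phi^2)u^\mu+2\phi b^\mu\big]u^\nu\\&=b^2u^\mu u^\nu+\tfrac12(b^2-\phi^2)g^{\mu\nu}-b^\mu b^\nu-\phi M^{\mu\nu}.\end{aligned}$$

These add up to (3)–(4). The function $X_m$ is homogeneous of degree one, so it drops out of $\lambda\cdot\mathbf F-X$. The fluid part contributes $(\chi\rho-e-p)u^\mu/T=\eta^\mu$.

*Part 2, magnetic contribution.* Split $R=R_f+R_m$ according to (5). Identify a vector $Y$ with the Hermitian matrix $Y^0\mathbb 1+Y^i\tau_i$, where $\tau_i$ are the Pauli matrices. Then $Y[k]\ge0$ for all causal $k$ exactly when this matrix is positive semidefinite. In this notation

$$X_m=\tfrac12\,\psi\,\vartheta^{-1}\psi .$$

Indeed, both sides are covariant under $SL(2,\mathbb C)$, and in the rest frame the identity is $(\phi+b^i\tau_i)^2=\phi^2+b^2+2\phi b^i\tau_i$. The joint convexity of this matrix function is classical [22]. Explicitly, $R_m$ is $X_m(\tilde\lambda)$ minus the derivative of $X_m$ at $\lambda$ in the direction $\tilde\lambda$, so

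$$R_m=\tfrac12\,Y^\dagger\tilde\vartheta^{-1}Y\ge0,\qquad Y=\tilde\psi-\tilde\vartheta\,\vartheta^{-1}\psi. \tag{7}$$

*Part 2, fluid contribution.* With $w=-u\cdot\tilde u\ge1$,

$$\tilde TR_f^\mu=(\tilde p-p)\tilde u^\mu+(\rho hw-\tilde\chi\rho-\tilde T\sigma)u^\mu .$$

It suffices to consider null $k$. Normalize $u[k]=1$ and put $z=\tilde u[k]>0$. The Doppler formula gives $w\ge\frac12(z+z^{-1})$. Convexity of $e$ gives $e(\rho/z,\sigma/z)\ge(\tilde\chi\rho+\tilde T\sigma)/z-\tilde p$. Together they yield

$$\tilde TR_f[k]\ge z\Big[e+\tfrac12\rho h\,(z^{-2}-1)-e(\rho/z,\sigma/z)\Big].$$

The first two terms in the bracket are the tangent to $e$, as a function of $\rho^2$ at fixed $s$, evaluated at $\rho^2/z^2$. By concavity the bracket is nonnegative.

*Strictness and Part 3.* A timelike $k$ is the sum of a causal covector and $-\varepsilon u_\mu$ for some $\varepsilon>0$. It therefore suffices to treat $k_\mu=-u_\mu$, for which

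$$\tilde TR_f[-u]=\big[e-\tilde e-\tilde\chi(\rho-\tilde\rho)-\tilde T(\sigma-\tilde\sigma)\big]+(w-1)(\tilde p+e).$$

This vanishes only if $(\tilde\rho,\tilde\sigma,\tilde u)=(\rho,\sigma,u)$, and its quadratic part is positive definite in the variations of these quantities. If they do not vary, then $Y=\tilde\psi-\psi$ in (7), and $R_m[-u]$ is positive definite in $Y$. This proves strictness. It also proves Part 3, because Part 1 gives $R^\mu=\frac12\delta\lambda\cdot\mathsf A^\mu\delta\lambda+O(|\delta\lambda|^3)$ with $\delta\lambda=\tilde\lambda-\lambda$.

Finally, $X^\mu$ is built from $\lambda$ and the metric alone. Hence $\nabla_\mu X^\mu=\mathbf F^\mu\cdot\nabla_\mu\lambda$ and $\nabla_\mu\eta^\mu=\lambda\cdot\nabla_\mu\mathbf F^\mu=0$. ∎

The last identity shows that the standard system has the sign-indefinite entropy production $T\nabla_\mu(\rho su^\mu)=b^\mu\nabla_\mu\phi$. In the new system one may add a damping term $\kappa\phi u^\nu$, $\kappa\ge0$, to the right of $\nabla_\mu H^{\mu\nu}=0$. The production is then $\kappa\phi^2\ge0$. As in [2], we take $\kappa=0$.

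### 2.3 Primitive recovery and admissible states

**Lemma 2.** For any $D>0$, $s>s_-$, $S,B\in\mathbb R^3$ and $\phi\in\mathbb R$ there is exactly one state with these values. Its energy is

$$\mathcal E=\max_{|v|<1}\Big[S\cdot v+e\big(D/W,\,Ds/W\big)+\frac{B^2}{2W^2}+\frac12(\phi+B\cdot v)^2\Big]. \tag{8}$$

*Proof.* The term $e$ is an increasing concave function of $D^2(1-v^2)$, hence strictly concave in $v$. The other terms sum to $-\frac12|v\times B|^2$ plus an affine function of $v$. The gradient of the bracket is

$$S+\phi B-(DhW+B^2)v+(B\cdot v)B .$$

Since $h\ge1$, its radial component tends to $-\infty$ as $|v|\to1$. So there is exactly one stationary point, and it is the maximum. Stationarity is the momentum relation of Table 1. Substituting that relation into (8) gives $E_0+\frac12\phi^2$. ∎

The next theorem says that any causal superposition of states is again a state, with no loss of entropy.

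**Theorem 3.** Let $q_r$ be finitely many states and $k_r$ causal covectors whose sum $k$ is timelike. Put $m_r=\rho_ru_r[k_r]\ge0$. There is exactly one state $q$ with

$$\mathbf F(q)[k]=\sum_r\mathbf F(q_r)[k_r],\qquad\text{and it satisfies}\qquad s\ge\bar s:=\frac{\sum_rm_rs_r}{\sum_rm_r}. \tag{9}$$

*Proof.* After a Lorentz transformation and a scaling, $k=\delta^0$. Write the sum in (9) as $U=(D;E,S;-\phi,B)$, where $D=\sum_rm_r>0$. Let $\bar q$ be the state of Lemma 2 with these $D,S,B,\phi$ and entropy $\bar s$. By Theorem 1,

$$0\le\sum_rR(\bar q,q_r)[k_r]=X^0(\bar q)-\bar\lambda\cdot U-D\bar s=\bar\lambda\cdot\big(U(\bar q)-U\big)=\bar\vartheta_0\,\big(\mathcal E(\bar s)-E\big).$$

Since $\bar\vartheta_0<0$, we have $\mathcal E(\bar s)\le E$.

By (8), $\mathcal E$ is convex in $s$, hence continuous. Moreover $\mathcal E\ge e(D,Ds)\to\infty$ as $s\to\infty$, because $e$ is convex and increasing in $\sigma$. Thus $\mathcal E(s)=E$ for some $s\ge\bar s$, which proves existence.

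If $U(q)=U(q')$, then $R^0(q,q')+R^0(q',q)=(\lambda-\lambda')\cdot(U-U')=0$, so $q=q'$. ∎

Taking all $k_r$ proportional to $\delta^0$ shows that $\mathcal G$ is convex. It is open because $\partial U/\partial\lambda=\mathsf A^0$ is invertible. The entropy $\eta^0(U)$ has gradient $\lambda$ and positive definite Hessian $(\mathsf A^0)^{-1}$ on all of $\mathcal G$.

Taking two opposite null covectors gives the Lax–Friedrichs splitting

$$\tfrac12\big(U+\mathbf F^i(U)\big)+\tfrac12\big(U'-\mathbf F^i(U')\big)\in\mathcal G\qquad\text{for all }U,U'\in\mathcal G .$$

In contrast to [16], no relation between the two magnetic fields is needed.

### 2.4 Uniqueness of the formulation

Call a state *physical* if $\phi=0$, and fix an inertial frame in Minkowski space. A *convex extension* near a physical state $q_0$ consists of smooth currents $\mathbf F'^\mu=(J'^\mu,T'^{\mu\nu},H'^{\mu\nu})$ and $\eta'^\mu$ on a nine-dimensional manifold that contains the physical states near $q_0$. We require three properties:

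- On physical states, $\mathbf F'=\mathbf F$ and $\eta'=\eta$.
- $U'=\mathbf F'^0$ is a coordinate, in which $\eta'^0$ has a positive definite Hessian.
- $d\eta'^\mu=\lambda'\cdot d\mathbf F'^\mu$ for all $\mu$, where $\lambda'=\partial\eta'^0/\partial U'$.

Lorentz covariance is not assumed.

**Theorem 4.** Consider a convex extension near $q_0$.

1. If the symmetric part of $H'^{\mu\nu}$ is a multiple of $g^{\mu\nu}$, then near $q_0$ its currents coincide with ours as functions of the conserved variables.
2. If $q_0$ is at rest, then $T'^{\mu\nu}$ is not symmetric throughout any neighbourhood of $q_0$, whatever $H'$ is.

In particular, the standard cleaning system has no entropy with positive definite Hessian that extends the physical one.

*Proof.* Use $\lambda'$ as a coordinate and set $X'=\lambda'\cdot\mathbf F'-\eta'$, so that $\mathbf F'=\partial X'/\partial\lambda'$.

Along the physical states we have $(\lambda'-\lambda)\cdot d\mathbf F^\mu=0$. There $D,E,S,B$ are independent and $H^{00}=0$. The equation for $\mu=0$ therefore shows that $\lambda'$ and $\lambda$ can differ only in $\psi_0$. The equation for $\mu=i$, with $H^{i0}=-B^i$, excludes this as well.

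So in both theories the physical states form the same hypersurface $y:=\vartheta\cdot\psi=0$ in main field space. On it $X'$ and $X$ agree, together with their first derivatives. Hence

$$X'^\mu=X^\mu+y^2Z^\mu$$

for a smooth vector $Z$.

*Part 1.* At fixed $(a,\vartheta)$, the Jacobian of $\psi\mapsto y^2Z$ is $H'-H$, whose symmetric part is pure trace. This map is thus a conformal Killing field of four-dimensional Minkowski space. Such fields are polynomials of degree at most two, so $Z$ does not depend on $\psi$. Then $H'^{\mu\nu}-H^{\mu\nu}=2yZ^\mu\vartheta^\nu$. Its symmetric part has rank at most two and can be a multiple of $g^{\mu\nu}$ only if $Z=0$.

*Part 2.* From (4) and $\phi=-T^2y$,

$$T'^{\mu\nu}-T'^{\nu\mu}=2y\,\big[(Z+T^4\vartheta)\wedge\psi\big]^{\mu\nu}+O(y^2).$$

Suppose that $T'$ is symmetric. On $y=0$ the vector $Z+T^4\vartheta$ is then parallel to $\psi$ wherever $\psi\neq0$. It is therefore orthogonal to $\vartheta$ there, and by continuity also where $\psi=0$. At a state at rest this gives $Z^0=-T^3$. By (5),

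$$\frac{\partial^2X'^0}{\partial\psi_0^2}=T+2(\vartheta^0)^2Z^0=-T<0 .$$

But the Hessian of $X'^0$ is the inverse of that of $\eta'^0$, so it must be positive definite. ∎

The antisymmetric term in (4) is thus unavoidable. It vanishes whenever the constraint holds.

### 2.5 The constraint and the coupling to FO-CCZ4

**Proposition 5.** On a smooth globally hyperbolic spacetime, consider a locally bounded weak solution of (3)–(4). If its Cauchy data have $\phi=0$ and a weakly divergence-free $B$, then $\phi=0$ almost everywhere, so it solves ideal GRMHD. For arbitrary data, the jump conditions across a non-null surface are those of ideal GRMHD, together with continuity of $\phi$.

*Proof.* Test $\nabla_\mu H^{\mu\nu}=0$ with $\nabla_\nu f$. The antisymmetric part and the initial term drop out, leaving $\int\phi\,\Box f=0$ over the future of the initial slice. Choosing $f$ as the advanced solution for an arbitrary smooth compactly supported source gives $\phi=0$.

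Across a surface with normal $\xi$, let $\Delta$ denote the jump. Contracting $\xi_\mu\Delta H^{\mu\nu}=0$ with $\xi_\nu$ gives $\xi^2\Delta\phi=0$. For $\xi^2\neq0$ it follows that $\xi_\mu\Delta M^{\mu\nu}=0$, and then $\xi_\mu\Delta T^{\mu\nu}=\xi_\mu\Delta T_0^{\mu\nu}$. ∎

For the 3+1 split, let $\alpha,\beta^i,\gamma_{ij}$ be the lapse, shift and spatial metric. Choose a tetrad $e_I$ with $e_0$ normal to the slices and the spatial legs given by the symmetric square root of $\gamma^{ij}$. Define the connection matrices by $\nabla_\mu e_J=\omega_\mu{}^I{}_J\,e_I$, and four covectors $N^\mu$ by $N^\mu_I=\sqrt{-g}\,e_I^\mu$. In particular $N^0=\sqrt\gamma\,\delta^0$.

From now on all states are given by their tetrad components, so $\mathbf F$ is the special relativistic expression. Equation (3) and the formula for the divergence of $e_I$ read

$$\partial_\mu\big(\mathbf F[N^\mu]\big)+\omega_\mu\mathbf F[N^\mu]=0,\qquad \partial_\mu N^\mu+\omega_\mu N^\mu=0, \tag{10}$$

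where $\omega_\mu$ acts on the free tetrad index. The first equation has the form (1). Its quasilinear version is

$$\mathsf A[N^\mu]\,(\partial_\mu\lambda+\omega_\mu\lambda)=0. \tag{11}$$

**Corollary 6.** Couple (11) to FO-CCZ4 through the source $T^{(\mu\nu)}$. The coupled system is strongly hyperbolic at every matter state, in every gauge in which vacuum FO-CCZ4 is. With the symmetric hyperbolic first order generalized harmonic system [23] in place of FO-CCZ4, it is symmetric hyperbolic.

*Proof.* In both formulations the metric and all its first derivatives are algebraic functions of the evolved variables. Hence so are $N^\mu$ and $\omega_\mu$. Matter enters the Einstein equations only algebraically. The principal symbol is therefore block diagonal, and Theorem 1 applies to the matter block. ∎

The gauges for which FO-CCZ4 has been shown to be strongly hyperbolic are given in [3].

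## 3. ADER-DG scheme with an admissible subcell limiter

### 3.1 One-step subcell scheme

Consider Cartesian subcells $K$ of width $\Delta x$ and centre $x_K$, and put $V_K^n=\sqrt\gamma(t^n,x_K)$. For a face neighbour $L$ in the direction $\pm x^i$, let $A_{KL}=\pm N^i$, evaluated at the face centre at time $t^n$. With $\|k\|=|k_0|+|\vec k|$, define

$$k_{KL}=\frac{\Delta t}{2\Delta x}\big(\|A_{KL}\|\,\delta^0+A_{KL}\big),\qquad k_{KK}=V_K^n\delta^0-\sum_{L\ne K}k_{KL}. \tag{12}$$

Each $k_{KL}$ with $L\neq K$ is causal. Our **CFL condition** is that every $k_{KK}$ be timelike. It is implied by

$$\frac{\Delta t}{\Delta x}\sum_{L\neq K}\|A_{KL}\|<V_K^n,\qquad\text{where}\quad\|N^i\|=\sqrt\gamma\,\big(|\beta^i|+\alpha\sqrt{\gamma^{ii}}\big).$$

Only the coordinate speed of light enters. In Minkowski space the exact condition is $\Delta t<\Delta x/3$. With $2N+1$ subcells per axis for polynomial degree $N$, this is the time step bound used in [6] at unit signal speed.

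Let $d_{KL}=(\Delta t,\,x_L-x_K)$, and approximate parallel transport by the Lorentz transformation

$$\Lambda_{KL}=\exp\big(-d_{KL}^\mu\,\omega_\mu(t^n,x_K)\big).$$

The update of subcell $L$ has two parts. Sums run over $L$ itself and its face neighbours.

*Transport.* Determine $q_L^*$ from

$$\mathbf F(q_L^*)[k_L^*]=\sum_K\Lambda_{KL}\big(\mathbf F(q_K^n)[k_{KL}]\big),\qquad k_L^*=\sum_K\Lambda_{KL}k_{KL}. \tag{13}$$

This is one primitive recovery, carried out in the rest frame of $k_L^*$.

*Volume correction.* Obtain $q_L^{n+1}$ from $q_L^*$ by keeping $s,u,b,\phi$ fixed and setting

$$\rho_L^{n+1}=\rho_L^*\,\frac{u_L^*[k_L^*]}{V_L^{n+1}W_L^*}. \tag{14}$$

To first order, the factors $\Lambda_{KL}$ produce the source terms in (10). In Cartesian Minkowski space $\Lambda_{KL}=1$ and $k_L^*=\delta^0$. The scheme is then the Rusanov scheme with unit speed, and it conserves all nine variables.

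**Theorem 7.** Let the metric data be arbitrary, subject only to $V>0$, to $\omega_\mu$ lying in the Lorentz algebra, and to the CFL condition. For any states $q_K^n$, equations (13)–(14) define unique states $q_L^{n+1}$. Put $m_{KL}=\rho_K^nu_K^n[k_{KL}]\ge0$. Then

$$\sum_Lm_{KL}=(VD)_K^n,\qquad (VD)_L^{n+1}=\sum_Km_{KL},\qquad \big(VDf(s)\big)_L^{n+1}\ge\sum_Km_{KL}\,f(s_K^n) \tag{15}$$

for every increasing concave $f$. Thus rest mass is conserved, local entropy inequalities hold, and $s_L^{n+1}\ge\min_Ks_K^n$.

*Proof.* By covariance, the terms in (13) are $\mathbf F(\Lambda_{KL}q_K^n)[\Lambda_{KL}k_{KL}]$. The transformed covectors are causal, and the one with $K=L$ is timelike. Theorem 3 gives a unique $q_L^*$, whose entropy is at least the mean of the $s_K^n$ with weights $m_{KL}$.

The factor in (14) is positive, so $q_L^{n+1}$ is a state. It has the same $s$ as $q_L^*$ and the mass $\sum_Km_{KL}$. Jensen's inequality gives the last relation in (15), and (12) gives the first. ∎

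The proof does not use the accuracy of the metric. The theorem therefore holds when the metric comes from a numerical evolution of FO-CCZ4.

### 3.2 Subcell limiter

We insert this scheme into the a posteriori procedure of [7]. An ADER-DG candidate of any degree is computed for $\sqrt\gamma\,U$. It is accepted in a cell only if all its subcell averages, divided by $V$, lie in $\mathcal G$. Further detection criteria may be added.

A rejected cell is advanced by (13)–(14), and its subcell states are retained for the next step. Its DG neighbours are recomputed with the subcell fluxes $\mathbf F(q_K)[k_{KL}]-\mathbf F(q_L)[k_{LK}]$ on the shared faces, and are tested again.

The set of rejected cells only grows, so the procedure terminates. If the initial subcell states are admissible, Theorem 7 and induction show that they are admissible at all later steps. Rest mass is conserved because the mass flux on each face is single valued. No floor on density or pressure, and no cap on Lorentz factor or magnetization, is needed for this conclusion.

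## 4. Convergence results

We use the relative entropy method [24]. Its finite volume versions commonly assume that the numerical solution stays in a compact set of states (see [25]). Theorems 1 and 3 make this assumption unnecessary.

**Theorem 8.** Let the metric be smooth on $[0,t_f]\times\mathbb T^3$, and let $\tilde q$ be a $C^2$ solution of (3)–(4). Apply (13)–(14) in all cells, with a fixed ratio $\Delta t/\Delta x$ that satisfies the CFL condition. Set

$$r_K^n=R^0\big(\tilde q(t^n,x_K),q_K^n\big),\qquad \mathcal R^n=\Delta x^3\sum_KV_K^nr_K^n .$$

For small $\Delta x$, arbitrary initial states and $t^n\le t_f$,

$$\mathcal R^n\le C\,(\mathcal R^0+\Delta x).$$

The constant depends only on the equation of state, the metric, $\tilde q$, $t_f$ and $\Delta t/\Delta x$. For exact initial point values, $\Delta x^3\sum_K|U_K^n-\tilde U_K^n|\le C\Delta x^{1/2}$.

*Proof.* All constants below are independent of the numerical states.

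*Step 1: pointwise bounds.* We have $r=\eta^0(U)-\eta^0(\tilde U)-\tilde\lambda\cdot(U-\tilde U)$, and $\tilde U$ ranges over a compact subset of $\mathcal G$. Definiteness of the Hessian near $\tilde U$ and convexity along rays give

$$r\ge c\,\min\big(|U-\tilde U|^2,\ |U-\tilde U|\big). \tag{16}$$

By (2), $D\le\rho hW^2\le2E$. Table 1 then gives $|\mathbf F^I(q)|\le C(1+E)\le C(1+r)$ for all states. Furthermore

$$\big|\mathbf F^I(q)-\mathbf F^I(\tilde q)-\tilde{\mathsf A}^I(\tilde{\mathsf A}^0)^{-1}(U-\tilde U)\big|\le Cr. \tag{17}$$

Near $\tilde U$ this is Taylor's theorem. Elsewhere it follows from the linear growth of $\mathbf F$ and (16).

*Step 2: geometry.* The functions $\|N^i\|$ are Lipschitz. So (12) gives

$$\sum_Ld_{KL}^\mu k_{KL}=\Delta t\,N^\mu+O(\Delta x^2), \tag{18}$$

and the same holds for the sum over $K$ at fixed $L$. Also $\sum_Kk_{KL}=V_L^n\delta^0-\Delta t\,\partial_iN^i+O(\Delta x^2)$. Expanding $\Lambda_{KL}$ and using the second equation of (10), we obtain

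$$k_L^*=V_L^n\delta^0-\Delta t\,(\partial_iN^i+\omega_\mu N^\mu)+O(\Delta x^2)=V_L^{n+1}\delta^0+O(\Delta x^2).$$

*Step 3: volume correction.* Since $|u^I|\le W$, the factor in (14) is $1+O(\Delta x^2)$, uniformly in the state. At fixed $s,u,b,\phi$, the bounds $c_s\le1$ and $\rho hW^2\le2E$ give $|\partial U/\partial\ln\rho|\le CE$. Hence $E_L^*$ and $E_L^{n+1}$ are comparable, and

$$V_L^{n+1}U_L^{n+1}-\mathbf F(q_L^*)[k_L^*]=O(\Delta x^2)(1+r_L^{n+1}).$$

The entropies $V_L^{n+1}\eta^0(q_L^{n+1})$ and $\eta(q_L^*)[k_L^*]$ are equal. By (6),

$$V_L^{n+1}r_L^{n+1}\le R(\tilde q_L^{n+1},q_L^*)[k_L^*]+C\Delta x^2(1+r_L^{n+1}). \tag{19}$$

*Step 4: transport.* Under (13), the $X$ and $\mathbf F$ terms of (6) are additive. By Theorem 3, the $\eta$ term does not increase. Lorentz covariance then gives

$$R(\tilde q_L^{n+1},q_L^*)[k_L^*]\le\sum_KR\big(\Lambda_{KL}^{-1}\tilde q_L^{n+1},\,q_K^n\big)[k_{KL}]. \tag{20}$$

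Now $\Lambda_{KL}^{-1}\tilde\lambda_L^{n+1}=\tilde\lambda_K^n+d_{KL}^\mu\nabla_\mu\tilde\lambda+O(\Delta x^2)$, where $\nabla_\mu\tilde\lambda=\partial_\mu\tilde\lambda+\omega_\mu\tilde\lambda$. We expand (6) in its first argument and sum over $L$ at fixed $K$. By (12) and (18), the total contribution of subcell $K$ to the right side of (20) is

$$V_K^nr_K^n-\Delta t\,\nabla_\mu\tilde\lambda\cdot\big(\mathbf F(q_K^n)-\mathbf F(\tilde q_K^n)\big)[N^\mu]+O(\Delta x^2)(1+r_K^n).$$

By (11) and the symmetry of $\tilde{\mathsf A}$, the linear term in (17) contributes nothing to the middle expression. That expression is therefore bounded by $C\Delta t\,r_K^n$.

*Step 5: summation.* Adding (19) and (20) over all subcells gives

$$(1-C\Delta x^2)\,\mathcal R^{n+1}\le(1+C\Delta t)\,\mathcal R^n+C\Delta x^2 .$$

The discrete Gronwall inequality proves the first claim. The second follows from (16) and the Cauchy–Schwarz inequality. ∎

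Every $C^2$ solution of ideal GRMHD solves (3)–(4) with $\phi=0$. Theorem 8 thus gives convergence to it, even though the discrete magnetic field is never required to be divergence free.

## 5. Summary

Adding $-\phi M^{\mu\nu}-\frac12\phi^2g^{\mu\nu}$ to the stress tensor turns GRMHD with divergence cleaning into a causal, symmetric hyperbolic system of conservation laws with a globally convex entropy. This strengthens the strong hyperbolicity result of [8] and covers the case $c_s=1$, where the standard system loses that property. It also avoids the nonconservative terms of [10, 14]. The modification is unique and leaves physical solutions and shock conditions unchanged. The system can be coupled to FO-CCZ4.

The same structure yields a subcell limiter that preserves admissibility and rest mass on any dynamical metric under the light-speed CFL condition. Its finite volume scheme satisfies local entropy inequalities and converges to smooth solutions without a priori bounds.

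The results have limits. While $\phi\neq0$ the stress tensor is not symmetric, so divergence errors affect the angular momentum balance and source the Z4 constraints. By Theorem 4, this asymmetry is shared by every nine-field convex extension. Theorem 8 concerns the first order scheme on a prescribed metric, away from vacuum. We have not proved convergence for the high order scheme or for the coupled evolution, and repeated limiting may require additional neighbour exchanges. Implementation and benchmarks remain to be done.
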